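\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Maximizers for the euclidean moment curve]{Maximizers for Fourier extension \\ from the euclidean moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the maximizers of Drury's $L^r\to L^s$ extension inequality for the moment curve in $\R^d$ in two regimes. (i) In every dimension, for $r$ close to $1$, the maximizer is unique up to symmetries. It is close to the exponential of a polynomial of degree $2d$, which is determined by an equation involving orthogonal polynomials. (ii) For every $1<r<\infty$, as $d\to\infty$, the optimal constant tends to $4^{1/r'}$ and the maximizers converge, up to symmetries, to the indicator function of an interval. The proofs combine Fekete points, monotone transport and an expansion of the Euler--Lagrange equation.
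\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Drury \cite{Dr85} found the exact range of exponents for Fourier extension from the moment curve in $\R^d$, and Biswas--Stovall \cite{BS23} proved that the operator norm is attained throughout that range. The maximizers have been identified in only one case with $r>1$: for the parabola and $L^2$ data they are gaussians, by Foschi \cite{Fo07} and Hundertmark--Zharnitsky \cite{HZ06}. This does not suggest a general answer. Christ--Quilodr\'an \cite{CQ14} showed that, for $L^r$ data on the parabola with $r\neq2$, gaussians are not even critical points.

\smallskip

The finite field model of Mockenhaupt--Tao \cite{MT} allows exact computations, and sharp constants in that model were first obtained by Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO}. For the moment curve, Biswas, Carneiro, Flock, Oliveira e Silva, Stovall and Tautges \cite{I} conjectured that the maximizers at the endpoint are the functions of constant modulus, and proved this in low dimensions and over large fields. Together with Madrid, they settled the conjecture in \cite{II}. Both papers single out the euclidean problem as open, and \cite{I} notes that it lacks even a candidate maximizer.

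\smallskip

Here we treat the euclidean problem. We prove uniqueness of the maximizer for an interval of exponents in every dimension, and we identify its limiting shape. We also show that the flat profile of the finite field model is asymptotically the correct one in high dimensions, for every exponent.

\subsection{Setup}
Let $d\geq2$, $\gamma(t):=(t,t^2,\ldots,t^d)$ and $D:=d(d+1)/2$. The extension operator is
\[
\E f(x):=\int_\R e^{ix\cdot\gamma(t)}f(t)\dd t,\qquad x\in\R^d.
\]
We always set $s:=Dr'$, where $r'$ is the exponent conjugate to $r$. Drury's theorem \cite{Dr85} states that, for $1<r<D+1$, the best constant in
\begin{equation}\label{drury}
\|\E f\|_{L^s(\R^d)}\leq M_{d,r}\,\|f\|_{L^r(\R)}
\end{equation}
is finite. By \cite{BS23}, for each such $r$ there is a \emph{maximizer}, i.e., a non-zero $f$ giving equality. These are the only results from restriction theory that we use.

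The \emph{symmetries} of \eqref{drury} are the maps $f\mapsto c\,e^{iP(t)}f(at+b)$, where $c\in\C\setminus\{0\}$, $a\in\R\setminus\{0\}$, $b\in\R$, and $P$ is a real polynomial of degree at most $d$. In particular, for $a>0$ the dilation $f_a(t):=a^{1/r}f(at)$ preserves the $L^r$ norm, and
\begin{equation}\label{dil}
\E f_a(x)=a^{-1/r'}\,\E f(x_1/a,\ldots,x_d/a^d).
\end{equation}

For a probability density $\rho$ on $\R$, let $h(\rho):=-\int\rho\log\rho$ be its entropy and let $\Sigma(\rho)$ be the covariance matrix of $\gamma$ under $\rho$. Set
\[
\mathcal H(\rho):=D\,h(\rho)-\tfrac12\log\det\Sigma(\rho).
\]
We say that $\rho$ has \emph{quartiles} $\pm1$ if $\int_{-\infty}^{-1}\rho=\int_1^\infty\rho=\frac14$.

\subsection{Main results}

\begin{theorem}\label{Thm1}
Let $d\geq2$. There is exactly one probability density $\rho_*$ with quartiles $\pm1$ such that
\begin{equation}\label{profile}
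\rho_*(t)=\frac1Z\exp\Big(-\frac1{d(d+1)}\sum_{j=1}^dP_j(t)^2\Big),
\end{equation}
where $Z>0$ and $P_0=1,P_1,P_2,\ldots$ are the orthonormal polynomials of $\rho_*$ itself. Moreover, there is $r_d>1$ such that the following hold for $1<r<r_d$.
\begin{itemize}
\item[(i)] The maximizer of \eqref{drury} is unique up to symmetries.
\item[(ii)] It has a real, even representative $F_r$ such that $\|F_r-\rho_*\|_r\to0$ as $r\to1$.
\item[(iii)] As $r\to1$, we have $M_{d,r}^{\,s}=(1+o(1))\,(2\pi/s)^{d/2}\,e^{\mathcal H(\rho_*)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Thm2}
Fix $1<r<\infty$. As $d\to\infty$,
\[
M_{d,r}=4^{1/r'}\Big(1+O_r\Big(\frac{\log d}{d}\Big)\Big).
\]
Suppose that $\|f^{(d)}\|_r=1$ and $\|\E f^{(d)}\|_{L^s(\R^d)}\to4^{1/r'}$, as is the case for normalized maximizers. Then, after applying a symmetry for each $d$, we have $f^{(d)}\to\one_{[0,1]}$ in $L^r(\R)$.
\end{theorem}

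\noindent{\sc Remark}: For $d=1$, equation \eqref{profile} gives a gaussian, and (iii) agrees with Beckner's sharp Hausdorff--Young constant \cite{Be75}. The number $4$ in Theorem \ref{Thm2} is the ratio of the length of an interval to its logarithmic capacity. In particular $M_{d,2}\to2$, while $M_{2,2}=12^{-1/12}\sqrt{2\pi}\approx2.04$ by \cite{Fo07}.

\smallskip

The argument has five steps.

\subsubsection*{Step 1. Fekete points} An even moment of $\E f$ is an integral over the solutions of $d$ equations. Solving for $d$ of the variables produces a Vandermonde determinant, as in \cite{Ch85}. We solve for the $d$ variables whose determinant is largest, which brings in capacity.

\subsubsection*{Step 2. High dimensions} This choice costs a factor $d^{O(d)}$, which is harmless because $s$ has order $d^2$. P\'olya's inequality between length and capacity then leads to Theorem \ref{Thm2}.

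\subsubsection*{Step 3. The limiting problem} As $r\to1$, the problem formally becomes that of maximizing $\mathcal H$. Monotone transport shows that $\mathcal H$ has at most one critical point up to affine maps, and that it is non-degenerate.

\subsubsection*{Step 4. A priori estimates} We prove that maximizers have gaussian tails in both variables, up to negligible errors and uniformly as $r\to1$.

\subsubsection*{Step 5. Uniqueness} We expand the Euler--Lagrange equation for two maximizers at once, and conclude from the non-degeneracy in Step 3.

\section{Proofs}

\subsection{Fekete points}
Let $n:=d(d-1)/2=D-d$. Write $\Delta(t):=\prod_{i<j}|t_i-t_j|$ and, for a compact set $A\subset\R$,
\[
V(A):=\max_{t\in A^d}\Delta(t).
\]
All sets called $A$ below are compact and have positive measure. Part (i) of the next lemma is a discrete form of P\'olya's inequality $|A|\le4\operatorname{cap}(A)$; see \cite[Chapter 5]{Ra95}.

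\begin{lemma}\label{polya}
\textup{(i)} $V(A)\geq(|A|/4)^n$.

\textup{(ii)} $V(A)\geq\operatorname{diam}(A)\,(|A|/d)^{n-1}$.

\textup{(iii)} Given $0<\varepsilon<\frac12$, there is $\eta>0$ with the following property. If $d$ is large, $|A|=1$ and $V(A)\leq((1+\eta)/4)^n$, then $|A\cap I|\geq1-2\varepsilon$ for some interval $I$ of length $1$.
\end{lemma}

\begin{proof}
By scaling, let $|A|=1$. For $0\le u\le1$ put $q(u):=\min\{t\in A:|A\cap(-\infty,t]|=u\}$. Then $q(v)-q(u)\geq v-u$ whenever $v\ge u$.

The Chebyshev polynomial $T_d$ has leading coefficient $2^{d-1}$, and $|T_d'|\geq1$ at its zeros. Hence these zeros have $\Delta\geq2^{-n}$, and their affine images $u_1,\ldots,u_d\in[0,1]$ have $\Delta\geq4^{-n}$. The points $q(u_j)$ give (i). For (ii), use $\max A$ together with the points $q(j/(d-1))$, $0\le j\le d-2$.

For (iii), note that when $d$ is large each of $[0,\varepsilon]$ and $[1-\varepsilon,1]$ contains at least $c_\varepsilon d$ of the $u_j$. If $q(1-\varepsilon)-q(\varepsilon)>1$, then $q$ stretches the distance between any two points from these two groups by a factor of at least $1+2\varepsilon$. This gives $V(A)\geq(1+2\varepsilon)^{c_\varepsilon^2d^2}4^{-n}$, which is impossible for small $\eta$. So we may take $I=[q(\varepsilon),q(\varepsilon)+1]$.
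\end{proof}

\begin{lemma}\label{fekete}
For every integer $k>d$ and every $f\in L^1\cap L^\infty$,
\[
\|\E f\|_{2k}^{2k}\leq(2k)^{4d}\,\|f\|_\infty^d\,\|f\|_1^d\ \sup_A\frac{\big(\int_A|f|\big)^{2k-2d}}{V(A)}.
\]
\end{lemma}

\begin{proof}
For $\eta>0$, expanding the power gives
\[
\int|\E f|^{2k}e^{-\eta|x|^2}\dd x\leq(2\pi)^d\int_{\R^{2k}}\varphi_\eta\Big(\sum_{i}\pm\gamma(t_i)\Big)\prod_i|f(t_i)|\dd t,
\]
where $\varphi_\eta$ is a gaussian probability density. Given $t$ with distinct coordinates, choose $d$ of them, $a=(a_1,\ldots,a_d)$, with $\Delta(a)$ maximal. Among the remaining ones choose $b=(b_1,\ldots,b_d)$ with $\Delta(b)$ maximal. There are at most $(2k)^{2d}$ possibilities for the two index sets, and $\Delta(a)\geq\Delta(b)$.

Let $L_1,\ldots,L_d$ be the Lagrange polynomials of $b$. Replacing $b_j$ by $\tau$ multiplies $\Delta(b)$ by $|L_j(\tau)|$. So the other $2k-2d$ coordinates lie in
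\[
A(b):=\{\tau\in\R:\max_j|L_j(\tau)|\leq1\}.
\]
For $\tau\in A(b)^d$, Hadamard's inequality gives $\Delta(\tau)=\Delta(b)\,|\det L_j(\tau_i)|\leq d^{d/2}\Delta(b)$. Thus $V(A(b))\leq d^{d/2}\Delta(b)$.

We integrate first in $a$. The map $a\mapsto\sum\pm\gamma(a_i)$ has Jacobian $d!\,\Delta(a)$. By B\'ezout's theorem, each point has at most $d!$ preimages with non-zero Jacobian. The integral in $a$ is therefore at most $\|f\|_\infty^d/\Delta(b)$. Next we integrate the other coordinates over $A(b)$, and then $b$ over $\R^d$. Since $2\pi\sqrt d\leq(2k)^2$, the lemma follows on letting $\eta\to0$.
\end{proof}

Combining Lemma \ref{fekete} with Lemma \ref{polya}(i), we obtain
\begin{equation}\label{restricted}
\|\E g\|_\sigma^\sigma\leq\sigma^{4d}\,4^n\,|E|^{\sigma-D}\qquad\text{whenever $|g|\leq\one_E$ and $\sigma\geq D+d$ is even.}
\end{equation}

\subsection{High dimensions}
In this subsection we prove Theorem \ref{Thm2}. Constants depend only on $r$, and $d$ is large.

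\subsubsection{The lower bound}
Let $f=2^{-1/r}\one_{[-1,1]}$. Write $x\cdot\gamma=c_0+\sum_{j=1}^dc_jT_j$ in the Chebyshev basis. The set of $x$ with $|c_j|\leq d^{-2}$ for $1\le j\le d$ has measure $(2d^{-2})^d\,2^n=d^{-2d}2^D$. On this set $|\E f|\geq2^{1/r'}\cos(1/d)$. Since $D/s=1/r'$, we get $M_{d,r}\geq4^{1/r'}(1-C\log d/d)$.

\subsubsection{The upper bound}
Let $\|f\|_r=1$, and define the dilation invariant quantity
\[
\N:=\max\Big\{1,\ \sup_A\,V(A)^{-1/(nr')}\int_A|f|\Big\}.
\]
H\"older's inequality and Lemma \ref{polya}(i) give $\N\leq4^{1/r'}$. It therefore suffices to show that
\begin{equation}\label{capbound}
\|\E f\|_s\leq\Big(1+C\,\frac{\log d}d\Big)\N.
\end{equation}
Let $W:=d^{C_0}$, with $C_0$ a large constant, and put $\mathcal I(f):=\int_{\{|f|\leq W\}}|f|^{r+1}$. We claim that
\begin{equation}\label{level}
|\{|\E f|>1\}|\leq d^{Cd}\,\N^{s}\,\mathcal I(f).
\end{equation}
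Split $f=g_1+g_2+g_3$ according to whether $|f|>W$, $W^{-1}\leq|f|\leq W$, or $|f|<W^{-1}$. First,
\[
\|\E g_1\|_\infty\leq\|g_1\|_1\leq W^{1-r}\leq1/d.
\]

For $g_3$, fix an even integer $\sigma$ within distance $1$ of $D(1+r')/2$, and let $\beta:=1-D/\sigma$. Then $r\beta\to r'/(r'+1)<1$ as $d\to\infty$. By \eqref{restricted}, $\|\E g\|_\sigma\leq C|E|^\beta$ whenever $|g|\le\one_E$. The set $E_l:=\{2^{-l-1}<|g_3|\leq2^{-l}\}$ satisfies both $|E_l|\leq C2^{lr}$ and $|E_l|\leq C2^{l(r+1)}\mathcal I(f)$. Hence
\[
\|\E g_3\|_\sigma\leq C\sum_{2^{-l}\leq2/W}2^{-l(1-r\beta-1/\sigma)}\,\mathcal I(f)^{1/\sigma}\leq d^{-1}\,\mathcal I(f)^{1/\sigma}
\]
if $C_0$ is large. It follows that $|\{|\E g_3|>1/d\}|\leq\mathcal I(f)$.

For $g_2$, we have $\|g_2\|_\infty\le W$, $\|g_2\|_1\leq W^{r-1}$ and $\|g_2\|_1\leq W^r\mathcal I(f)$. Choose $k$ with $2k\leq s<2k+2$. Lemma \ref{fekete} and the bound $|\E g_2|\le\|g_2\|_1$ give
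\[
\|\E g_2\|_s^s\leq d^{Cd}\,\mathcal I(f)\,\sup_A\frac{\alpha^{2k-2d}}{V(A)},\qquad\alpha:=\int_A|g_2|\le W^{r-1}.
\]
We have two lower bounds, $V(A)\geq(\alpha/4W)^n$ and $V(A)\geq(\alpha/\N)^{nr'}$. Since $2k-2d-n\geq cd^2$, the first shows that the quotient is at most $1$ when $\alpha\leq d^{-C_1}$, for a suitable $C_1$. Since $2k-2d-nr'=O(d)$, the second shows that it is at most $d^{Cd}\N^s$ when $\alpha>d^{-C_1}$. As $(1-2/d)^{-s}\le e^{Cd}$, Chebyshev's inequality now gives \eqref{level}.

Apply \eqref{level} to every dilate $f_a$. By \eqref{dil} and the layer cake formula,
\[
\|\E f\|_s^s=D\int_0^\infty|\{|\E f_a|>1\}|\,\frac{\mathrm da}a\leq d^{Cd}\N^s\int_0^\infty\mathcal I(f_a)\,\frac{\mathrm da}a= d^{Cd}\N^s\,rW.
\]
This proves \eqref{capbound}.

\subsubsection{Convergence to an interval}
Let $f=f^{(d)}$ be as in Theorem \ref{Thm2}. By \eqref{capbound}, $\N\to4^{1/r'}$. So, after a dilation, there are sets $A$ with
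\[
|A|=1,\qquad\int_A|f|\to1,\qquad V(A)^{1/n}\to\tfrac14.
\]
Uniform convexity of $L^r$ gives $\||f|-\one_A\|_r\to0$. By Lemma \ref{polya}(iii) we may translate so that $\||f|-\one_{[0,1]}\|_r\to0$.

Let $g:=\one_{[0,1]}f/|f|$, with $0/0:=1$. Then $\|f-g\|_r\to0$. Since $M_{d,r}$ is bounded, $\|\E g\|_s^s=4^De^{o(d^2)}$. On the other hand, with $\sigma$ as above, \eqref{restricted} gives
\[
\|\E g\|_s^s\leq\|\E g\|_\infty^{s-\sigma}\,\sigma^{4d}\,4^n.
\]
Since $s-\sigma\geq cd^2$, it follows that $\|\E g\|_\infty\to1$. Thus $\int_0^1ge^{iP}\to1$ for suitable real polynomials $P$ of degree at most $d$. As $|g|=1$ on $[0,1]$, this implies $ge^{iP}\to\one_{[0,1]}$ in $L^r$. The proof of Theorem \ref{Thm2} is complete.

\subsection{The limiting problem}
From now on $d$ is fixed. Let $\Theta$ be the set of pairs $\theta=(m,S)$, where $m\in\R^d$ and $S$ is a real positive definite $d\times d$ matrix. Put
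\[
Q_\theta(t):=(\gamma(t)-m)\cdot S^{-1}(\gamma(t)-m),\qquad\rho_\theta:=Z_\theta^{-1}e^{-Q_\theta/2D},
\]
where $Z_\theta$ makes $\rho_\theta$ a probability density. Let $\Phi(\theta)\in\Theta$ consist of the mean and the covariance of $\gamma$ under $\rho_\theta$, and define the smooth map
\[
\Xi(\theta):=\Big(\Phi(\theta)-\theta,\ \int_{-\infty}^{-1}\rho_\theta-\tfrac14,\ \int_1^\infty\rho_\theta-\tfrac14\Big).
\]
If $\theta$ consists of the mean and covariance of $\gamma$ under some density, then $Q_\theta=\sum_{j=1}^dP_j^2$ for the orthonormal polynomials of that density. So the solutions of \eqref{profile} with quartiles $\pm1$ are exactly the densities $\rho_\theta$ with $\Xi(\theta)=0$.

The use of Jensen's inequality in the next proof is borrowed from transport proofs of the logarithmic Hardy--Littlewood--Sobolev inequality; see \cite{CC12}.

\begin{lemma}\label{limit}
The map $\Xi$ has at most one zero, and its differential at a zero is injective.
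\end{lemma}

\begin{proof}
Let $\Xi(\theta_*)=0$, and write $\rho_*=\rho_{\theta_*}$ and $Q=Q_{\theta_*}$. Heine's formula for Hankel determinants reads
\begin{equation}\label{heine}
\det\Sigma(\rho)=\frac1{(d+1)!}\int_{\R^{d+1}}\Delta(t_0,\ldots,t_d)^2\prod_{i=0}^d\rho(t_i)\dd t.
\end{equation}
Let $\mathbb E_*$ denote expectation for the probability measure proportional to $\Delta^2\prod\rho_*(t_i)\dd t$. Let $\langle\phi\rangle_{ij}$ be the average of a function $\phi$ over the interval between $t_i$ and $t_j$.

Take $\phi$ continuous with compact support, and let $\eta'=\phi$. Push $\rho_*$ forward by $t\mapsto t+\varepsilon\eta(t)$, and differentiate $\frac12\log\det\Sigma$ at $\varepsilon=0$. Doing so once with \eqref{heine} and once with the definition of $\Sigma$, we find
\begin{equation}\label{critical}
\mathbb E_*\sum_{i<j}\langle\phi\rangle_{ij}=\frac12\int Q'\eta\,\rho_*=-D\int\eta\,\rho_*'=D\int\phi\,\rho_*.
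\end{equation}
The two ends of \eqref{critical} are integrals of $\phi$ against positive measures. They therefore agree for all $\phi\in L^1(\rho_*)$.

Now let $\rho=\rho_\theta$ for any $\theta\in\Theta$. Let $R$ be the increasing map that carries $\rho_*$ to $\rho$, and let $\phi:=\log R'=\log\rho_*-\log\rho\circ R$. Then $\phi\in L^1(\rho_*)$ and $h(\rho)-h(\rho_*)=\int\phi\,\rho_*$. By \eqref{heine} and Jensen's inequality,
\[
\frac12\log\frac{\det\Sigma(\rho)}{\det\Sigma(\rho_*)}=\frac12\log\mathbb E_*\prod_{i<j}\langle e^\phi\rangle_{ij}^2\geq\mathbb E_*\sum_{i<j}\log\langle e^\phi\rangle_{ij}.
\]
Together with \eqref{critical}, this gives
\begin{equation}\label{deficit}
\mathcal H(\rho_*)-\mathcal H(\rho)\geq\mathbb E_*\sum_{i<j}\Big(\log\langle e^\phi\rangle_{ij}-\langle\phi\rangle_{ij}\Big).
\end{equation}
Each summand is non-negative, and the right-hand side vanishes only if $\phi$ is constant.

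If also $\Xi(\theta)=0$, we may exchange the roles of $\rho$ and $\rho_*$, so $\mathcal H(\rho)=\mathcal H(\rho_*)$. Then $R$ is affine. It fixes $\pm1$, so $\rho=\rho_*$ and $\theta=\Phi(\theta)=\Phi(\theta_*)=\theta_*$.

Finally, let $v$ be in the kernel of the differential of $\Xi$ at $\theta_*$, and put $\theta_\varepsilon:=\theta_*+\varepsilon v$. Then $\Phi(\theta_\varepsilon)=\theta_\varepsilon+O(\varepsilon^2)$, and so
\[
\frac{\mathrm d}{\mathrm d\varepsilon}\mathcal H(\rho_{\theta_\varepsilon})=\frac12\int\big(Q_{\theta_\varepsilon}-Q_{\Phi(\theta_\varepsilon)}\big)\,\partial_\varepsilon\rho_{\theta_\varepsilon}=O(\varepsilon^2).
\]
Thus the left-hand side of \eqref{deficit} is $O(\varepsilon^3)$ for $\rho=\rho_{\theta_\varepsilon}$. The corresponding map $R_\varepsilon(t)$ is smooth in $(\varepsilon,t)$; let $\dot R$ be its $\varepsilon$-derivative at $0$. Divide \eqref{deficit} by $\varepsilon^2$ and apply Fatou's lemma. We find that $\dot R'$ has zero variance on almost every interval, so $\dot R$ is affine. The last two components of $\Xi$ give $\dot R(\pm1)=0$. Hence $\dot R=0$, and $\partial_\varepsilon\rho_{\theta_\varepsilon}=0$ at $\varepsilon=0$. Therefore $v=\partial_\varepsilon\Phi(\theta_\varepsilon)|_{\varepsilon=0}=0$.
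\end{proof}

\subsection{A priori estimates}
Let $s$ be large, and write $M=M_{d,r}$. Constants now depend only on $d$. We write $O(s^{-\infty})$ for a quantity which is $O_K(s^{-K})$ for every $K$. We have
\begin{equation}\label{size}
cs^{-d/2}\leq M^s\leq C.
\end{equation}
The lower bound comes from $f=\one_{[0,1]}$. The upper bound comes from Riesz--Thorin interpolation between $L^1\to L^\infty$ and $L^2\to L^{2D}$.

Let $J_pw:=|w|^{p-2}w$. If $f$ is a maximizer with $\|f\|_r=1$, set
\begin{equation}\label{Psi}
\Psi:=M^{-s}\E^*J_s(\E f),\qquad\text{where}\quad\E^*g(t)=\int e^{-ix\cdot\gamma(t)}g(x)\dd x.
\end{equation}
Then $\|\Psi\|_{r'}\leq1=\int f\,\overline\Psi$. Equality in H\"older's inequality gives the Euler--Lagrange equation
\begin{equation}\label{EL}
f=J_{r'}\Psi,\qquad|f|^r=|\Psi|^{r'}.
\end{equation}

Let $p\in\{s,r'\}$, and let $v,w$ lie in the ball of radius $1+C/s$ in $L^p$. By H\"older's inequality, the maps $w\mapsto J_pw\in L^{p'}$ and $w\mapsto|w|^p\in L^1$ have first and second derivatives of norm at most $s^C$ on this ball. In the same way, for every measurable set $E$,
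\begin{equation}\label{local}
\|\one_E(J_pv-J_pw)\|_{p'}+\|\one_E(|v|^p-|w|^p)\|_1\leq s^C\Big(\int_E|v|^p+|w|^p\Big)^{1/2}\|v-w\|_p.
\end{equation}

We also need an elementary inequality. If $\|\varphi\|_1=1$ and $e_1,e_2$ are unimodular functions, then
\begin{equation}\label{twopoint}
\Big(1-\Big|\int|\varphi|\,e_1\overline{e_2}\Big|\Big)^{1/2}\leq\Big(1-\Big|\int\varphi e_1\Big|\Big)^{1/2}+\Big(1-\Big|\int\varphi e_2\Big|\Big)^{1/2}.
\end{equation}
This is the triangle inequality in $L^2(|\varphi|)$, because $2-2|\int|\varphi|e|=\min_{|\omega|=1}\int|e-\omega|^2|\varphi|$ for unimodular $e$.

Set
\[
\chi:=\one_{[-\log s,\,\log s]},\qquad B:=\{x\in\R^d:|x|\leq s^{-1/2}\log s\}.
\]

\begin{proposition}\label{apriori}
Every maximizer is carried by a symmetry to a function $f$ with $\|f\|_r=1$ such that\textup:
\begin{itemize}
\item[(a)] $|f|^r$ has quartiles $\pm1$\textup;
\item[(b)] $|\E(\chi f)|$ attains its maximum at $0$, the number $z:=\int\chi f$ is positive, and
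\[
1-C/s\leq z\leq\|\chi f\|_1\leq1+C/s\,;
\]
\item[(c)] $\|f-f_1\|_r=O(s^{-\infty})$ for some $f_1$ with $|f_1(t)|\leq Ce^{-ct^2}$\textup;
\item[(d)] $\int_{\R^d\setminus B}|\E f|^s=O(s^{-\infty})$.
\end{itemize}
\end{proposition}

We call such an $f$ a \emph{normalized} maximizer. The proof has four parts. Throughout, $f$ is a maximizer with $\|f\|_r=1$, and $\rho:=|f|^r$.

\subsubsection{Fixing the scale}
We show that, after a dilation, $f$ has a restriction $f_0$ to a measurable set such that
\begin{gather}
\|f-f_0\|_r=O(s^{-\infty}),\qquad\|f_0\|_1=1,\qquad|f_0|\geq e^{-Cs^{1/3}}\text{ on }\{f_0\neq0\},\label{f0}\\
\int_{\{|\E f_0|\leq1-Cs^{-2/3}\}}|\E f_0|^s=O(s^{-\infty}).\label{height}
\end{gather}
Dilate so that both $\{\rho\geq1\}$ and $\{\rho\leq1\}$ have $\rho$-mass at least $\frac12$. Let $f^u:=f\one_{\{\rho\geq1/u\}}$. Since $|f|=\rho\cdot\rho^{-1/r'}$,
\[
\|f^u\|_1\leq\tfrac12u^{1/r'}\quad(u<1),\qquad\|f^u\|_1\leq\tfrac12(1+u^{1/r'})\quad(u\geq1).
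\]
Let $W:=\exp(s^{1/3})$, and write a height $\lambda>0$ as $\lambda=L^{1/r'}$. If $L<W^{-1}$ or $L\geq W^2$, these bounds give $\|f^{LW}\|_1\leq(1-1/s)\lambda$. We apply \eqref{drury} with exponent $2$ to $f-f^{LW}$. With $\beta:=1-2/r'\ge\frac12$, we obtain
\[
\lambda^s|\{|\E f|>\lambda\}|\leq Cs^{2D}\lambda^{s-2D}\|f-f^{LW}\|_2^{2D}=Cs^{2D}\Big(\int_{\{L\rho<1/W\}}\rho\,(L\rho)^\beta\Big)^D.
\]
The last integral is at most $W^{-\beta}$, and its integral against $\mathrm dL/L$ is at most $2W^{-\beta}$. By the layer cake formula, the set where $|\E f|\notin[W^{-1/r'},W^{2/r'}]$ therefore contributes $O(s^{-\infty})$ to $\int|\E f|^s$.

Let $f_0:=f^{W^{10}}$. By \eqref{drury} again, the set where $|\E(f-f_0)|>1/W$ has measure at most $CW^{2D-10\beta D}\le CW^{-3D}$. Its part where $|\E f|\le W^{2/r'}$ thus contributes $O(W^{-D})$ to $\int|\E f|^s$.

Let $G$ be the complement of these two sets. On $G$ we have $|\E f_0|\geq(1-2/W)|\E f|$, so by \eqref{size}
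\[
M^s\|f_0\|_r^s\geq\int|\E f_0|^s\geq\int_G|\E f_0|^s\geq M^s\big(1-O(s^{-\infty})\big).
\]
Hence $\|f-f_0\|_r^r=1-\|f_0\|_r^r$ and $\int_{\R^d\setminus G}|\E f_0|^s$ are both $O(s^{-\infty})$. On $G$ we have
\[
1-Cs^{-2/3}\leq|\E f_0|\leq\|f_0\|_1\leq W^{10/r'}\le1+Cs^{-2/3}.
\]
A further dilation, by a factor $W^{O(1)}$, gives \eqref{f0} and \eqref{height}.

\subsubsection{Fixing the position}
Let $\mu:=|f_0|$, which is a probability density. We show that, after a translation,
\begin{equation}\label{piece}
\int_{\{|t|\leq C,\ \mu(t)\leq C\}}\mu\geq c.
\end{equation}
Let $U(\delta):=\{|\E f_0|\geq1-\delta^2\}$. This set is compact for $\delta<1$, since $\E f_0$ vanishes at infinity. There is a $\delta\in[s^{-1/2},Cs^{-1/3}]$ with $|U(\delta)|\geq c\delta^d$. Otherwise, summing over $\delta=2^js^{-1/2}$ and using \eqref{height} would contradict \eqref{size}.

We now use a sumset argument in the manner of Hal\'asz \cite{Ha77}. By \eqref{twopoint}, the function $(1-|\E\mu(x)|)^{1/2}$ is subadditive, and it is at most $2\delta$ on a translate of $U(\delta)$. The Brunn--Minkowski inequality, applied to iterated sums of this translate, gives
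\[
|\{|\E\mu|\geq1-\kappa^2\}|\geq c\kappa^d\qquad(2\delta\leq\kappa\leq1).
\]
Suppose that $0\leq\nu\leq\mu$ has mass $y\geq8\delta^2$. Then $|\E\nu|\geq|\E\mu|-(1-y)$, and taking $\kappa^2=y/2$ gives
\begin{equation}\label{sub}
|\{|\E\nu|\geq y/2\}|\geq cy^{d/2}.
\end{equation}

First take $\nu=\mu\one_{\{\mu\leq H\}}$ with $H\leq1$. Comparing \eqref{sub} with \eqref{drury} at exponent $2$, we get $y^{2D+d/2}\leq C(Hy)^D$. In all cases, therefore, $y\leq CH^{1/2}+Cs^{-2/3}$. In view of the lower bound on $|f_0|$ in \eqref{f0}, this yields $\int_{\{\mu<1\}}\mu\log(1/\mu)\leq C$. By Jensen's inequality, $(r-1)\int\mu\log\mu\leq\log\int\mu^r\leq0$. Hence $\int_{\{\mu>1\}}\mu\log\mu\leq C$.

Consequently, for a suitable $C$, the function $\nu:=\mu\one_{\{\mu\leq C\}}$ has mass at least $\frac12$. By \eqref{sub} and Lemma \ref{fekete} with $k=D+d$, there is a set $A$ with
\[
\Big(\int_A\nu\Big)^{2D}\geq c\,V(A).
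\]
By Lemma \ref{polya}(i), $V(A)\geq c(\int_A\nu)^n$. Since $2D>n$, we deduce that $\int_A\nu\geq c$, $|A|\geq c$ and $V(A)\leq C$. Lemma \ref{polya}(ii) now gives $\operatorname{diam}(A)\leq C$, and \eqref{piece} follows.

\subsubsection{Gaussian tails}
We claim that
\begin{equation}\label{nonlattice}
1-|\E\mu(x)|\geq c\min(|x|^2,1).
\end{equation}
Let $P=x\cdot\gamma$. Off a subset of $[-C,C]$ of measure $\varepsilon$, we have $|P'|\geq c_\varepsilon|x|$. Also, $P$ has at most $d$ intervals of monotonicity, and its range on $[-C,C]$ has length $O(|x|)$. So, for $|\omega|=1$, the set of $t\in[-C,C]$ with $|e^{iP(t)}-\omega|\leq\eta\min(|x|,1)$ has measure at most $\varepsilon+C_\varepsilon\eta$. Taking $\varepsilon$ and then $\eta$ small, we obtain \eqref{nonlattice} from \eqref{piece}.

Modulate so that $|\E f_0|$ is largest at $0$. Then \eqref{twopoint} and \eqref{nonlattice} give
\begin{equation}\label{gauss}
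|\E f_0(x)|\leq1-c\min(|x|^2,1).
\end{equation}
With \eqref{height}, this shows that $\int_{\R^d\setminus B}|\E f_0|^s=O(s^{-\infty})$. It also gives $\int_B|\E f_0|^{s/2}\leq Cs^{-d/2}$. By \eqref{size}, we must then have $|\E f_0(0)|\geq1-C/s$.

We repeat this argument on the dual side. Let
\[
g_0:=M^{-s}\one_BJ_s(\E f_0),\qquad\Psi_0:=\E^*g_0,\qquad N:=\|g_0\|_1.
\]
Then $\|\Psi-\Psi_0\|_{r'}=O(s^{-\infty})$. Since $y^s\le y^{s-1}\leq y^s+Cs^{-1}y^{s/2}$ on $[0,1]$, we have $\frac12\leq N\leq1+C/s$. By \eqref{gauss}, the probability density $|g_0|/N$ is at most $Cs^{d/2}e^{-cs|x|^2}$. The proof of \eqref{nonlattice}, now with linear phases, shows that its Fourier transform at $\xi$ has modulus at most $1-c\min(|\xi|^2/s,1)$.

Let $t_0$ be a maximum point of $|\Psi_0|$. By \eqref{twopoint}, and since $|\gamma(t)-\gamma(t_0)|\ge|t-t_0|$,
\[
|\Psi_0(t)|\leq N\big(1-c\min(|t-t_0|^2/s,1)\big).
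\]
By the dual of \eqref{drury} at exponent $2$, we have $\|\Psi_0\|_2\leq s^C$. Hence $\int_{\{|t-t_0|>\sqrt s\}}|\Psi_0|^{r'}\leq e^{-cs}$. Let $f_1$ be the restriction of $J_{r'}\Psi_0$ to $|t-t_0|\leq\sqrt s$. Then \eqref{EL} gives
\[
\|f-f_1\|_r=O(s^{-\infty}),\qquad|f_1(t)|\leq Ce^{-c|t-t_0|^2}.
\]
By \eqref{piece}, $|t_0|\leq C$. This proves (c).

\subsubsection{Final normalization}
By (c), the quartiles of $\rho$ are bounded and at distance at least $c$ from each other. So an affine change of variable of bounded distortion achieves (a). It multiplies $\|f_0\|_1$ and $|\E f_0|$ by $1+O(1/s)$, and it acts on $x$ by a linear map of bounded distortion. Thus (c) persists, and \eqref{gauss} persists with an additional term $C/s$.

The function $\chi f-f_0$ is $O(s^{-\infty})$ in $L^r$, and it lives on a set of measure at most $e^{Cs^{1/3}}$. By H\"older's inequality it is also $O(s^{-\infty})$ in $L^1$. Therefore $\|\chi f\|_1\leq1+C/s$, the maximum of $|\E(\chi f)|$ is at least $1-C/s$, and this maximum is attained at a point with $|x|\leq Cs^{-1/2}$. We move that point to $0$ by a modulation, and multiply by a unimodular constant, to obtain (b). Since the shift is $O(s^{-1/2})$, property (d) follows from \eqref{f0}, \eqref{height} and \eqref{gauss}. This proves Proposition \ref{apriori}.

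\subsection{Uniqueness}
We now prove Theorem \ref{Thm1}. For a normalized maximizer $f$, define
\[
m:=\frac1z\int\chi f\,\gamma,\qquad\Lambda:=\frac1z\int\chi f\,(\gamma-m)(\gamma-m)^{\mathsf T},\qquad S:=\operatorname{Re}\Lambda,\qquad\theta:=(m,S).
\]
The vector $m$ is real, because the gradient of $|\E(\chi f)|^2$ vanishes at $0$. By (b) and the Cauchy--Schwarz inequality, $\int\chi\,|f-|f||\leq Cs^{-1/2}$. By (c), $\theta$ is then within $o(1)$ of the mean and covariance of $\gamma$ under a density bounded by $Ce^{-ct^2}$. Hence $\theta$ stays in a fixed compact subset of $\Theta$.

Let $f$ and $\tilde f$ be normalized maximizers for the same $s$, and put $\varepsilon:=\|f-\tilde f\|_r$. Given a quantity $X$ attached to $f$, let $\tilde X$ be the corresponding quantity for $\tilde f$. We write $X=\cO(\eta)$ if
\[
|X|+|\tilde X|\leq\eta\,(\log s)^C\qquad\text{and}\qquad|X-\tilde X|\leq\eta\,(\log s)^C\,\varepsilon.
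\]
Such bounds are uniform in $|t|\leq\log s$ and $x\in B$. A subscript indicates that a norm replaces the absolute value. The usual rules for sums, products and smooth functions of bounded quantities apply. Since $\|\chi(f-\tilde f)\|_1\leq2\varepsilon$, the quantities $z$, $m$ and $\Lambda$ are $\cO(1)$.

\subsubsection{Removing the tails}
By \eqref{Psi}, $\|\Psi-\tilde\Psi\|_{r'}\leq s^C\varepsilon$. From \eqref{EL}, \eqref{local}, (c) and (d) we obtain
\[
(1-\chi)f=\cO_{L^r}(s^{-\infty}),\qquad(1-\chi)|f|^r=\cO_{L^1}(s^{-\infty}),\qquad\one_{\R^d\setminus B}J_s(\E f)=\cO_{L^{s'}}(s^{-\infty}).
\]
The bounds on the first two derivatives of $J_p$ and $|\cdot|^p$ show that errors of type $\cO(s^{-\infty})$ remain of that type under these maps. Set
\[
\Psi_1:=M^{-s}\E^*\big(\one_BJ_s(\E(\chi f))\big).
\]
Then $\Psi=\Psi_1+\cO_{L^{r'}}(s^{-\infty})$, and therefore
\begin{equation}\label{trunc}
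f=\chi J_{r'}\Psi_1+\cO_{L^r}(s^{-\infty}),\qquad|f|^r=\chi|\Psi_1|^{r'}+\cO_{L^1}(s^{-\infty}).
\end{equation}

\subsubsection{The expansion}
Let $u:=\E(\chi f)/z$. For $x\in B$, Taylor's formula gives
\[
u(x)=e^{ix\cdot m}\big(1-\tfrac12x\cdot\Lambda x+\cO(s^{-3/2})\big),
\]
and hence
\begin{equation}\label{laplace}
|u(x)|^s=e^{-s\,x\cdot Sx/2}\big(1+\cO(s^{-1/2})\big).
\end{equation}
Let $\mathbb E$ denote expectation for the probability measure on $B$ proportional to $|u|^s$. By \eqref{laplace},
\[
\mathbb E\,x=\cO(s^{-1}),\qquad\mathbb E\,xx^{\mathsf T}=s^{-1}S^{-1}+\cO(s^{-3/2}).
\]
By definition, $\Psi_1(t)=b\,\mathbb E\big[e^{-ix\cdot\gamma(t)}/\overline{u(x)}\big]$, where $b>0$ does not depend on $t$. For $|t|\leq\log s$,
\[
\frac{e^{-ix\cdot\gamma}}{\overline{u(x)}}=1-ix\cdot(\gamma-m)-\tfrac12\big(x\cdot(\gamma-m)\big)^2+\tfrac12x\cdot\overline\Lambda x+\cO(s^{-3/2}).
\]
Taking expectations, and recalling that $m$ is real, we get
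\[
\operatorname{Re}\frac{\Psi_1}b=1+\frac{d-Q_\theta}{2s}+\cO(s^{-3/2}),\qquad\operatorname{Im}\frac{\Psi_1}b=\cO(s^{-1}).
\]
Since $r'=s/D$, it follows that $|\Psi_1|^{r'}=b'\rho_\theta\,(1+\cO(s^{-1/2}))$ for some $b'>0$ independent of $t$, and that $\arg\Psi_1=\cO(s^{-1})$. Integrating the second formula in \eqref{trunc} gives $b'=1+\cO(s^{-1/2})$.

On the support of $\chi$ we have $\log\rho_\theta=\cO(1)$, so $\Psi_1=1+\cO(s^{-1})$ there. Also $J_{r'}\Psi_1=|\Psi_1|^{r'}/\overline{\Psi_1}$, and $(1-\chi)\rho_\theta$ is $\cO(s^{-\infty})$ in $L^1$ and in $L^r$, even with polynomial weights. We conclude from \eqref{trunc} that
\begin{equation}\label{expansion}
f=\rho_\theta+\cO_{L^r}(s^{-1/2}),\qquad|f|^r=\rho_\theta+\cO_{L^1}(s^{-1/2}).
\end{equation}
Insert the first formula into the definition of $\theta$, and the second into (a). This gives
\begin{equation}\label{almost}
\Xi(\theta)=\cO(s^{-1/2}).
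\end{equation}

\subsubsection{Conclusion}
Maximizers exist for every large $s$, and their parameters $\theta$ lie in a compact set. By \eqref{almost}, every limit point of these parameters as $s\to\infty$ is a zero of $\Xi$. So $\Xi$ has a zero $\theta_*$, which is unique by Lemma \ref{limit}. This proves the assertion about $\rho_*=\rho_{\theta_*}$. It also shows that $\theta\to\theta_*$, uniformly over normalized maximizers.

The differential of $\Xi$ at $\theta_*$ is injective. For large $s$, \eqref{almost} therefore gives
\[
|\theta-\tilde\theta|\leq C\,|\Xi(\theta)-\Xi(\tilde\theta)|\leq s^{-1/3}\varepsilon.
\]
By \eqref{expansion},
\[
\varepsilon\leq\|\rho_\theta-\rho_{\tilde\theta}\|_r+s^{-1/3}\varepsilon\leq Cs^{-1/3}\varepsilon.
\]
Hence $\varepsilon=0$ once $s$ is large. So there is exactly one normalized maximizer $F_r$, and (i) follows from Proposition \ref{apriori}. The functions $\overline{F_r}$ and $F_r(-\,\cdot)$ are normalized maximizers too, so $F_r$ is real and even. Together with \eqref{expansion}, this proves (ii).

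For (iii), we use (c), (d) and \eqref{laplace} to write
\[
M^s=(1+o(1))\,z^s\int_B|u|^s=(1+o(1))\,z^s\,(2\pi/s)^{d/2}\det\Sigma(\rho_*)^{-1/2}.
\]
Put $\rho_1:=|\Psi_1|^{r'}$. On the support of $\chi$ we have $\operatorname{Re}(1/\overline{\Psi_1})=1-(\log\rho_1)/r'+o(1/s)$. By \eqref{trunc},
\[
z=\int\chi\rho_1\Big(1-\frac{\log\rho_1}{r'}\Big)+o(1/s)=1+\frac{h(\rho_*)+o(1)}{r'}.
\]
Thus $z^s\to e^{Dh(\rho_*)}$. This completes the proof of Theorem \ref{Thm1}.

\section{Concluding remarks}

\subsection{The parabola}
When $d=2$, the limiting profile has two bumps. To see this, rescale the even density $\rho_*$ to have variance $1$, and let $m_4$ be its fourth moment. Equation \eqref{profile} becomes
\[
\rho_*(t)=Z^{-1}\exp\Big(-\frac16\Big(t^2+\frac{(t^2-1)^2}{m_4-1}\Big)\Big).
\]
Let $g$ be the standard gaussian density. Then $\log(\rho_*/g)$ is a concave quadratic function of $t^2$, and $\rho_*-g$ annihilates $1$ and $t^2$. So $\rho_*-g$, as a function of $t^2>0$, has sign pattern $-,+,-$, with zeros $y_1<y_2$. Integrating it against $(t^2-y_1)(t^2-y_2)$ gives $m_4<3$. Hence $\rho_*$ has a strict local minimum at $0$.

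By Theorem \ref{Thm1}, for $r$ close to $1$ no maximizer on the parabola has unimodal modulus. For large even $s$, this shows that the problem cannot be reduced to symmetric decreasing functions, although the maximizers for $r=2$ are gaussians.

\subsection{What remains open}
The threshold $r_d$ in Theorem \ref{Thm1} comes from a compactness argument and is not explicit. Theorem \ref{Thm2} describes all maximizers to leading order, but it does not assert uniqueness. Neither result gives the exact maximizer for a prescribed pair such as $(d,r)=(3,2)$. It is natural to ask whether uniqueness holds throughout Drury's range.

\begin{thebibliography}{99}

\bibitem{Be75} W. Beckner, Inequalities in Fourier analysis, Ann. of Math. (2) {\bf 102} (1975), 159--182.

\bibitem{II} C. Biswas, E. Carneiro, T. C. Flock, J. Madrid, D. Oliveira e Silva, B. Stovall and J. Tautges, Sharp endpoint extension inequalities for the moment curve on finite fields II: an extremal property of the uniform distribution, arXiv:2609.29882.

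\bibitem{I} C. Biswas, E. Carneiro, T. C. Flock, D. Oliveira e Silva, B. Stovall and J. Tautges, Sharp endpoint extension inequalities for the moment curve on finite fields, arXiv:2508.08377.

\bibitem{BS23} C. Biswas and B. Stovall, Existence of extremizers for Fourier restriction to the moment curve, Trans. Amer. Math. Soc. {\bf 376} (2023), 3473--3492.

\bibitem{CC12} V. Calvez and J. A. Carrillo, Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities, Proc. Amer. Math. Soc. {\bf 140} (2012), 3515--3530.

\bibitem{Ch85} M. Christ, On the restriction of the Fourier transform to curves: endpoint results and the degenerate case, Trans. Amer. Math. Soc. {\bf 287} (1985), 223--238.

\bibitem{CQ14} M. Christ and R. Quilodr\'an, Gaussians rarely extremize adjoint Fourier restriction inequalities for paraboloids, Proc. Amer. Math. Soc. {\bf 142} (2014), 887--896.

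\bibitem{Dr85} S. Drury, Restrictions of Fourier transforms to curves, Ann. Inst. Fourier (Grenoble) {\bf 35} (1985), 117--123.

\bibitem{Fo07} D. Foschi, Maximizers for the Strichartz inequality, J. Eur. Math. Soc. {\bf 9} (2007), 739--774.

\bibitem{GO} C. Gonz\'alez-Riquelme and D. Oliveira e Silva, Sharp extension inequalities on finite fields, arXiv:2405.16647.

\bibitem{Ha77} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, Period. Math. Hungar. {\bf 8} (1977), 197--211.

\bibitem{HZ06} D. Hundertmark and V. Zharnitsky, On sharp Strichartz inequalities in low dimensions, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{MT} G. Mockenhaupt and T. Tao, Restriction and Kakeya phenomena for finite fields, Duke Math. J. {\bf 121} (2004), 35--74.

\bibitem{Ra95} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

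\end{thebibliography}
\end{document}
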